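# Strong additivity in small groups, and strongly additive subspace designs that are not complete

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A design with $v$ points and block size $k$ is *strongly $G$-additive* if there is an injection $f$ of its points into the abelian group $G$ such that a $k$-set $S$ of points is a block if and only if $\sum_{x\in S}f(x)=0$. The notion goes back to Caggegi, Falcone and Pavone [CFP]. Pavone [P] showed that it is stronger than *additivity*, which only asks that blocks be zero-sum.

Throughout, $q$ is a power of a prime $p$, $[a]=(q^a-1)/(q-1)$, and $\binom ab_q$ is the Gaussian coefficient. For $1\le d<n$, the design $\mathrm{PG}_d(n,q)$ has $v=[n+1]$ and $k=[d+1]$. A $t$-$(n,\kappa,\lambda)_q$ design is a nonempty set of $\kappa$-dimensional subspaces of $\mathbb F_q^n$ covering every $t$-dimensional subspace exactly $\lambda$ times. We regard it as a design on the projective points. It is *complete* if it contains all $\kappa$-subspaces.

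### Previous results

* **Projective spaces.** Buratti and Nakić [BN] proved that $\mathrm{PG}_d(n,q)$ is strongly $\mathbb Z_{q^d}^{\,v}$-additive. A smaller group is implicit in coding theory. The minimum-weight words of the $p$-ary code of $\mathrm{PG}_d(n,q)$ are the multiples of the blocks [AK, §5.7], so a parity-check matrix gives a strong embedding. For fixed $d,q$ this group has order $\exp\Theta((\log v)^{d(q-1)})$, which is superpolynomial unless $(d,q)=(1,2)$.
* **Subspace designs.** All subspace 2-designs are additive [BN]. The closing question of [BN] is whether a non-complete one can be strongly additive. The general existence theorems [FLV, KSS] do not address this.
* **Symmetric designs.** These are strongly additive under the universal group of [CFP], of order $k(k-\lambda)^{(v-1)/2}$, and under $\mathbb Z_{k-\lambda}^{\,v}$ [BN]. Both orders are $\exp\Theta(v\log v)$.

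I know of no later improvement. Subsequent work such as [BGMNW] concerns embeddings that need not be strong.

### New results

**Theorem A.** Put $I=\{k-[i]:1\le i\le d\}$ and
$$J=\{j:1\le j<k,\ p\nmid j\}\ \cup\ \{k+j:1\le j<k,\ p\mid j,\ j\notin I\}.$$
The map $\langle x\rangle\mapsto(x^{(q-1)j})_{j\in J}$, for $x\in\mathbb F_{q^{n+1}}^*$, is a strong embedding of $\mathrm{PG}_d(n,q)$ in the elementary abelian group of order $q^{(n+1)(k-d-1)}$. There is also a strong embedding in an elementary abelian $p$-group of order at most $2p\binom vk$.

For fixed $d$ and $q$, the order is thus polynomial in $v$.

**Theorem B.** Suppose that $\mathrm{PG}_d(n,q)$ is strongly $G$-additive.

1. If $(d,q)\ne(1,2)$, then $|G|\ge q^{(d+1)(n-d)}$.
2. If $G$ is an elementary abelian $p$-group, then $\log_q|G|\ge\dfrac{(k-d-1)(n-d)}{d(q-1)}$.

For example, the least order for $\mathrm{PG}_1(n,3)$ lies between $3^{2n-2}$ and $3^{2n+2}$, so it is $\Theta(v^2)$. The group in [BN] has order $3^v$. Since $\log_q\binom vk\le k(n-d+3)$, the least rank of an elementary abelian $p$-group is determined up to a factor $O(dq)$ for all $n,d,q$. I do not determine the exact exponent in general.

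The next theorem answers the question of Buratti and Nakić, over every finite field and for every strength.

**Theorem C.** For every $q$, every $t\ge2$ and every sufficiently large $n$, there is a non-complete $t$-$(n,\lceil n/2\rceil,\lambda)_q$ design that is strongly additive under an elementary abelian $p$-group. It has at most $q^{Cn}$ blocks, where $C=C(q,t)$.

**Theorem D.** Every symmetric $(v,k,\lambda)$ design of order $u=k-\lambda$ is strongly $\mathbb Z_u^m$-additive for some $m$ with $u^m\le\binom vk^{2+o(1)}$ as $u\to\infty$. In particular, a group of order at most $4^{v+o(v)}$ always suffices. For a projective plane of order $u$, rank $(2+o(1))u$ suffices, in place of $u^2+u+1$.

## 2. Proof of Theorem A

We combine the map $x\mapsto x^{q-1}$ of [BN] with locator polynomials, as used for BCH codes in [ACS].

Identify the point $\langle x\rangle$ with $z=x^{q-1}$. This is well defined and injective. As $1\in J$, the map of the theorem is injective. The elements of $I$ are multiples of $p$ in $[q^d,k-1]$, so $|J|=k-d-1$. Also $k\equiv1\pmod p$ and $k<2q^d$.

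For a $k$-set $S$ of points, put
$$\Lambda(T)=\prod_{z\in S}(1-zT)=\sum_j\Lambda_jT^j,\qquad s_j=\sum_{z\in S}z^j.$$
The vectors lying on the points of $S$, including $0$, are the roots, all simple, of
$$X\prod_{z\in S}(X^{q-1}-z)=\sum_j\Lambda_jX^{1+(q-1)(k-j)}.$$
They form an $\mathbb F_q$-subspace exactly when every exponent that occurs is a power of $q$ [LN, §3.4]. Hence
$$S\text{ is a block}\iff \Lambda_j=0\text{ for all }j\notin I\cup\{0,k\}.\tag{1}$$

We have $\sum_{j\ge1}s_jT^j=-T\Lambda'/\Lambda$ and $s_{pj}=s_j^p$. Therefore $s_j=0$ for all $j<k$ prime to $p$ if and only if $T\Lambda'\equiv0\pmod{T^k}$, that is,
$$\Lambda-\Lambda_kT^k\text{ is a polynomial in }T^p.\tag{2}$$
Both blocks and zero-sum sets satisfy (2), so we may assume it.

Now $T\Lambda'=\Lambda_kT^k$ with $\Lambda_k\neq0$. So $s_{k+j}$ is $-\Lambda_k$ times the coefficient of $T^j$ in $1/\Lambda$. Modulo $T^k$, the series $1/\Lambda$ involves only powers of $T^p$. Thus $S$ is zero-sum if and only if $1/\Lambda \bmod T^k$ belongs to
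$$\Gamma=\Big\{1+\sum_{j\in I}c_jT^j: c_j\in\mathbb F_{q^{n+1}}\Big\}.$$
Since $2\min I>k$, the set $\Gamma$ is a multiplicative group modulo $T^k$. The condition is therefore equivalent to $\Lambda\bmod T^k\in\Gamma$, which is (1).

For the last assertion, let $m$ be least with $p^m>2\binom vk$, and compose the embedding with a uniformly random homomorphism to $\mathbb Z_p^m$. The sums of non-blocks and the differences of distinct points must stay nonzero. These are at most $\binom vk+\binom v2<p^m$ conditions, each failing with probability $p^{-m}$. So some homomorphism works. ∎

## 3. Proof of Theorem B

Let $f$ be a strong embedding. Write $\mathbb F_q^{n+1}=A\oplus Y$ with $\dim A=d+1$. Choose representatives $a_1,\dots,a_k$ of the points of $A$, the first $d+1$ forming a basis. For $y\in Y^k$, the $k$-set $\{\langle a_i+y_i\rangle\}$ is a block exactly when it is the graph of a linear map. Hence
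$$\sum_{i=1}^kf(\langle a_i+y_i\rangle)=0\iff (y_i)_i=(La_i)_i\text{ for some linear }L:A\to Y.\tag{3}$$

**Part 1.** We claim that $L\mapsto\sum_{i\le d+1}f(\langle a_i+La_i\rangle)$ is injective on $\mathrm{Hom}(A,Y)$. Suppose $L$ and $L'$ have the same image. By (3), some linear map agrees with $L'$ on $a_1,\dots,a_{d+1}$ and with $L$ on the remaining $a_i$. For $(d,q)\ne(1,2)$ the remaining $a_i$ also span $A$. So $L=L'$.

**Part 2.** We use two classical facts.

* *Delsarte's description of the dual geometric code* (see [AK, §5.7]). An $\mathbb F_p$-valued function on $\mathrm{PG}(n,q)$ that sums to zero on every $d$-subspace has the form $\langle x\rangle\mapsto\mathrm{Tr}_{\mathbb F_q/\mathbb F_p}\,g(x)$, where $g$ is a polynomial of degree at most $d(q-1)$. This is the dual form of the theorem that the geometric code is a subfield subcode of a projective generalized Reed–Muller code.
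* *Warning's second theorem* [LN, Ch. 6]. A solvable polynomial system over $\mathbb F_p$ in $N$ variables, with degrees summing to at most $D$, has at least $p^{N-D}$ solutions.

If $G=\mathbb Z_p^m$, the left side of (3) is a system of $m$ equations of degree at most $d(q-1)$ in the $\mathbb F_p$-coordinates of $y$. Counting its solutions gives
$$q^{(d+1)(n-d)}\ge q^{k(n-d)}\,|G|^{-d(q-1)}.\qquad∎$$

## 4. Proof of Theorem C

Fix $q$ and $t$. We first treat $n=2\kappa$ with $\kappa$ large. Put $Q=q^\kappa$, $K=\mathbb F_Q$ and $V=K^2$. Subspaces of $V$ and of $K$ are taken over $\mathbb F_q$.

The blocks will have equations $P(y)=B(x)$, with $P$ and $B$ linearized polynomials of bounded degree. The low coefficients of $B$ make the covering uniform. The high coefficients of $B$ control how often each $P$ is used, through equations that zero-sum conditions can enforce.

### 4.1 A criterion for strong additivity

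A *form* is an $\mathbb F_q$-linear map $V\to K$. A list of forms is *dependent on* a subspace $W$ if its restrictions to $W$ are $K$-linearly dependent. For a list $L=(\varphi_1,\dots,\varphi_\kappa)$ and a subspace $W$ with basis $w_1,\dots,w_\kappa$, put
$$\delta_L(W)=\det(\varphi_i(w_j))^{q-1}.$$
This depends neither on the basis nor on the order of $L$.

**Lemma 1.** Let $L_0$ be a list of $\kappa$ forms, and let $\mathcal D$ be a set of $\kappa$-subspaces on which $\delta_{L_0}=1$. Suppose that $\mathcal D$ contains every $\kappa$-subspace $W$ such that

* **(a)** $\delta_{L_0}(W)=1$, and
* **(b)** every list that is dependent on each member of $\mathcal D$ is dependent on $W$.

Then $\mathcal D$ is strongly additive under an elementary abelian $p$-group.

*Proof.* Define $f_L(\langle w\rangle)=(-1)^{\kappa+1}\prod_i\varphi_i(w)^{q-1}$. We claim that the sum of $f_L$ over the points of $W$ is $\delta_L(W)$. This is a version of an identity of Glynn [G].

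Write the $\varphi_i|_W$ in coordinates $z_1,\dots,z_\kappa$. The only monomial of degree $\kappa(q-1)$ with nonzero sum over $\mathbb F_q^\kappa$ is $(z_1\cdots z_\kappa)^{q-1}$, and its sum is $(-1)^\kappa$. Each point has $q-1\equiv-1$ representatives. So the sum of $f_L$ is the coefficient of this monomial in $\prod_i\varphi_i^{q-1}$.

The ideal $(z_1^q,\dots,z_\kappa^q)$ contains the $q$-th power of every linear form. The coefficient is therefore unchanged when a multiple of one $\varphi_i$ is added to another. Such operations lead to a diagonal matrix or to one with a zero row, and in both cases the claim is clear.

Now take the map whose components are:

* the embedding of $\mathrm{PG}_{\kappa-1}(2\kappa-1,q)$ from Theorem A;
* the function $f_{L_0}-1$;
* all $f_L$ such that $\delta_L$ vanishes on $\mathcal D$.

Members of $\mathcal D$ are zero-sum, because $[\kappa]\equiv1\pmod p$. Conversely, a zero-sum $[\kappa]$-set is a subspace $W$ satisfying (a). A list violating (b) could be extended to a list $L$ of $\kappa$ forms with $\delta_L(W)\ne0$ and $\delta_L=0$ on $\mathcal D$, which is impossible. So $W\in\mathcal D$. ∎

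### 4.2 The distribution of types

The *type* of a subspace $W\le V$ is $\dim(W\cap(0\times K))$.

**Lemma 2.** There are rational functions $\pi_0,\dots,\pi_t$ over $\mathbb Q$, depending only on $q$ and $t$, with the following properties for all $\kappa\ge t$. Each $\pi_r(Q)$ is positive. For every polynomial $F$ of degree at most $t$, the average of $F(q^{\operatorname{type}W})$ over all $\kappa$-subspaces $W$ equals $\sum_{r=0}^t\pi_r(Q)F(q^r)$.

*Proof.* By double counting, the average of $\binom{\operatorname{type}W}{j}_q$ is $\mu_j=\binom\kappa j_q^2\big/\binom{2\kappa}j_q$, a rational function of $Q$. Put
$$\pi_r=\sum_{j=r}^t(-1)^{j-r}q^{\binom{j-r}2}\binom jr_q\mu_j .$$
Gaussian binomial inversion gives $\sum_r\pi_r\binom rj_q=\mu_j$ for $0\le j\le t$. Since $\binom rj_q$ is a polynomial of degree $j$ in $q^r$, the assertion about averages follows.

In the alternating sum for $\pi_r$, the absolute ratio of term $j+1$ to term $j$ is
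$$\frac{q^{j-r}}{[j-r+1]}\cdot\frac{[\kappa-j]^2}{[2\kappa-j]}<1 .$$
Hence $\pi_r(Q)>0$. ∎

Let $\omega_r=\prod_{i=0}^{r-1}(Q-q^i)$. Clearing denominators, we obtain integer polynomials $M,\nu_0,\dots,\nu_t$, independent of $\kappa$ and with positive leading coefficients, such that
$$\nu_r(Q)\,\omega_r^2\,Q^{-r}=M(Q)\,\pi_r(Q)\qquad(0\le r\le t).\tag{4}$$

### 4.3 Encoding the multiplicities

Let $R=K[\sigma]$ be the ring of linearized polynomials under composition, where $\sigma(x)=x^q$. Degrees are degrees in $\sigma$, and $F_i$ is the coefficient of $\sigma^i$ in $F$. Write $R_{<a}$ for the elements of degree less than $a$. We use the following standard facts, which underlie the Delsarte–Gabidulin codes (cf. [LN, §3.4]).

* A nonzero element of degree $a$ has a kernel of dimension at most $a$ on $K$.
* Evaluation at $a$ independent elements is a bijection $R_{<a}\to K^a$. In particular, $\mathrm{End}_{\mathbb F_q}(K)=R/(\sigma^\kappa-1)$.
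* Every $r$-subspace $U\le K$ is the kernel of a unique monic $S_U$ of degree $r$.
* Division with remainder is possible on either side.

Put $s=t+1$. Call $P$ *admissible of type $r$* if $P=\sigma^{s-r}S_U$ with $\dim U=r\le t$. Such a $P$ is monic of degree $s$, has kernel $U$, and has $P_0=0$.

**Lemma 3.** There is $N=N(q,t)$ such that, for all large $\kappa$ and every automorphism $\theta$ of $K$, there is a set $\mathcal Z$ of pairs $(P,z)$, with $P$ monic of degree $s$ and $z\in K^N$, satisfying the following.

1. Only admissible $P$ occur. Each admissible $P$ of type $r$ occurs in exactly $|\mathrm{GL}_r(q)|\,\nu_r(Q)$ pairs.
2. $\mathcal Z$ is the solution set of a system of equations $\alpha\beta^\theta=\gamma\varepsilon^\theta$, where $\alpha,\beta,\gamma,\varepsilon$ are $K$-affine functions of $(P_0,\dots,P_{s-1},z)$.

*Proof.* Call a set, given for each large $\kappa$, *bounded* if it is the zero set in $K^a$ of polynomials over $K$, where $a$ and a bound on the degrees are independent of $\kappa$. Products of bounded sets are bounded. So are disjoint unions: pad with zero coordinates, add a variable $e$ with $e^2=e$, and multiply the two systems by $e$ and $1-e$ respectively.

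For distinct $\xi_1,\dots,\xi_c\in K$, the equation $b\prod_i(a-\xi_i)=1$ has $Q-c$ solutions $(a,b)$. For a large fixed integer $c$, each $\nu_r(Q)$ is a polynomial in $Q-c$ with nonnegative integer coefficients. So there is a bounded set $\mathcal X_r$ with exactly $\nu_r(Q)$ elements.

Next consider the following system in $P_0,\dots,P_{s-1},u_1,\dots,u_r,w$:
$$P_i=0\ \ (i<s-r),\qquad P(u_i)=0\ \ (1\le i\le r),\qquad w\det\big(u_i^{q^{j-1}}\big)_{i,j=1}^r=1.$$
The Moore determinant is nonzero exactly when the $u_i$ are independent over $\mathbb F_q$. So the solutions correspond to the admissible $P$ of type $r$, each with an ordered basis of its kernel. Multiply this set by $\mathcal X_r$ and take the disjoint union over $r$, keeping the $P_i$ as the first coordinates. The result is a bounded set satisfying (1).

Adjoin all monomials up to the degree bound as new coordinates. The set is then defined by affine equations and equations $a=bc$ between coordinates. Finally, for each coordinate $c$ adjoin a coordinate $c'$, with the equation $c\cdot1^\theta=1\cdot(c')^\theta$. Then $a=bc$ becomes $a\cdot1^\theta=b\,(c')^\theta$, and an affine equation $\alpha=0$ becomes $\alpha\cdot1^\theta=0\cdot 1^\theta$. The new coordinates are uniquely determined, and their number does not depend on $\kappa$ or $\theta$. ∎

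### 4.4 The blocks

Set
$$g=s+t,\qquad h=g+N,\qquad m=h+s+1,$$
and assume $\kappa\ge2m$. Take $\mathcal Z$ from Lemma 3 with $\theta:a\mapsto a^{q^m}$.

The forms $x_i=x^{q^i}$ and $y_i=y^{q^i}$, for $0\le i<\kappa$, are a $K$-basis of all forms on $V=\{(x,y)\}$. Let $E$ be the following list of $\kappa$ forms:
$$y_0,\dots,y_{s-1};\qquad y_m,\dots,y_{m+s-1};\qquad x_0,\dots,x_h;\qquad x_m,\dots,x_{\kappa-s-1}.$$
Note that $E$ contains $x_m,\dots,x_{m+h}$. Let $E'$ be $E$ with $x_g$ replaced by $y_s$.

For $P$ monic of degree $s$ and $\deg B\le h$, let $W(P,B)$ be the kernel of the form $c=P(y)-B(x)$. Every $\kappa$-subspace $W\le W(P,B)$ satisfies
$$\delta_{E'}(W)=B_g^{\,q-1}\,\delta_E(W).\tag{5}$$
For admissible $P$, call $(P,B)$ *good* if $B_0\ne0$ and $c$ is surjective. In that case $\dim W(P,B)=\kappa$.

**Lemma 4.** Let $P$ be admissible. Then $E$ is independent on $W(P,B)$ if and only if $(P,B)$ is good.

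*Proof.* Suppose first that the pair is not good. We claim that $P=(\sigma-\xi)P'$ and $B=(\sigma-\xi)B'$ for some $\xi\in K$ and $P',B'\in R$. If $B_0=0$, take $\xi=0$. Otherwise $P(K)+B(K)$ lies in a hyperplane of $K$. Every hyperplane has the form $b^q(\sigma-1)(K)=(\sigma-b^{q-1})(K)$ with $b\neq 0$. Divide $P$ and $B$ on the left by $\sigma-b^{q-1}$. The remainders are scalar maps with image in the hyperplane, so they vanish. This proves the claim.

The form $c'=P'(y)-B'(x)$ satisfies $(c')^q=\xi c'$ on $W(P,B)$. So $(c')^{q^m}$ is a scalar multiple of $c'$ there. Since $\deg P'=s-1$ and $\deg B'<h$, this is a nontrivial dependence among the forms of $E$.

Now suppose that the pair is good and that $P$ has type $r$. We first show that the additive map
$$R_{<h}\times R_{<s}\to R_{<h+s},\qquad (X,Y)\mapsto PX+BY\tag{6}$$
is bijective. Suppose $PX+BY=0$. As $PX$ has no terms of degree below $s-r$ and $B_0\ne0$, we have $Y=Y'\sigma^{s-r}$ with $Y'\in R_{<r}$. The image of $Y'$ lies in $B^{-1}(P(K))$, which has codimension $r$ because $c$ is surjective. This forces $Y'=0$, and then $X=0$. So (6) is injective, and it is bijective by counting.

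A combination of $E$ that vanishes on $\ker c$ equals $C\circ c$ for some $C=\sum_{i=0}^{\kappa-1}C_i\sigma^i$. We must show that $C=0$. Work modulo $\sigma^\kappa-1$. The support of $CP$ lies in $[0,s-1]\cup[m,m+s-1]$. For each $e\in\{m,\kappa\}$, the coefficients of $CP$ vanish on $[e-h,e-1]$, and those of $CB$ vanish on $[e-s,e-1]$.

For $0\le a<h+s$, use (6) to write $\sigma^a=PX+BY$. Comparing coefficients of $\sigma^{e-1}$ in $C\sigma^a=(CP)X+(CB)Y$ gives $C_{e-1-a}=0$. Hence $C_i=0$ for $0<i<m$ and for $\kappa-m<i<\kappa$.

Finally, $(CP)_{i+s}$ is $C_i$ plus a linear combination of $C_{i+1},\dots,C_{i+s}$. It vanishes for $i=0$ and for $m\le i\le\kappa-m$. This gives $C_0=0$ and, by downward induction, $C_i=0$ for $m\le i\le\kappa-m$. ∎

Write $z(B)=(B_{g+1},\dots,B_h)\in K^N$, and define
$$\mathcal D=\big\{W(P,B):\ (P,z(B))\in\mathcal Z,\ \ (P,B)\text{ good},\ \ \delta_{E'}(W(P,B))=1\big\}.$$
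On a block, $y_s$ has a unique expression in terms of $E$, so the block determines $(P,B)$. There are at most $Q^m$ pairs, while $V$ has at least $Q^\kappa$ subspaces of dimension $\kappa$. So $|\mathcal D|\le q^{m\kappa}$ and $\mathcal D$ is not complete.

### 4.5 $\mathcal D$ is a $t$-design

Fix $(P,z)\in\mathcal Z$, with $U=\ker P$ of dimension $r$. Let $\mathcal G$ be the set of $B$ such that $z(B)=z$ and $(P,B)$ is good. For $B\in\mathcal G$, the space $W(P,B)$ meets $0\times K$ in $0\times U$. Its projection to the first coordinate is $U'=\ker\bar B$, where $\bar B:K\to K/P(K)$ is induced by $B$.

**Counting $\mathcal G$.** With the other coefficients fixed, $(B_1,\dots,B_r)\mapsto\bar B$ is a bijection onto $\mathrm{Hom}(K,K/P(K))$. Indeed, both sets have $Q^r$ elements, and the image of a nonzero $\sum_{i=1}^rB_i\sigma^i$ has codimension less than $r$, so it is not contained in $P(K)$. Goodness means that $B_0\neq0$ and $\bar B$ is onto. Therefore
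$$|\mathcal G|=(Q-1)Q^{g-r}\omega_r,$$
and $U'$ is uniformly distributed over the subspaces of codimension $r$.

**The normalization.** The additive group $R_{<t+1}$ acts freely on $\mathcal G$ by $B\mapsto B+PA$, preserving $U'$. On subspaces it acts by the shear $(x,y)\mapsto(x,y+A(x))$. The shear adds to each $y_i$ in $E$ a combination of $x_i,\dots,x_{i+t}$, all of which lie in $E$. So it preserves $\delta_E$, which is nonzero by Lemma 4.

The action adds $A_t^{q^s}$ to $B_g$. By (5), the members of an orbit that have $\delta_{E'}=1$ form exactly $q-1$ of its $Q$ suborbits under $R_{<t}$.

Exactly $\omega_r\nu_r(Q)$ pairs in $\mathcal Z$ have type $r$. By (4), the number of blocks of type $r$ is therefore
$$(q-1)(Q-1)Q^{g-1}M(Q)\,\pi_r(Q).\tag{7}$$
These blocks split into regular $R_{<t}$-orbits. Every pair $(U,U')$ with $\dim U=\operatorname{codim}U'=r$ belongs to the same number of orbits.

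**Covering.** Let $T$ be a $t$-subspace of type $j$. Write $T\cap(0\times K)=0\times T_1$, and let $T_2$ be the first projection of $T$, of dimension $t-j$. An orbit belonging to $(U,U')$ has no block through $T$ unless $T_1\le U$ and $T_2\le U'$. If these inclusions hold, containing $T$ prescribes the values of $A$ modulo $U$ on a basis of $T_2$. This happens for a fraction $(q^r/Q)^{t-j}$ of the $A\in R_{<t}$. Consequently the number of blocks through $T$ is a number $\lambda_j$ depending only on $j$.

A $\kappa$-subspace of type $r$ contains exactly
$$q^{(r-j)(t-j)}\binom rj_q\binom{\kappa-r}{t-j}_q$$
$t$-subspaces of type $j$. This is a polynomial of degree at most $t$ in $q^r$. By (7) and Lemma 2, its average over $\mathcal D$ equals its average over all $\kappa$-subspaces. Double counting shows that $\lambda_j/|\mathcal D|$ equals the corresponding ratio for the complete design, which is independent of $j$. So $\mathcal D$ is a $t$-design.

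### 4.6 $\mathcal D$ is strongly additive

We apply Lemma 1 with $L_0=E'$. Let $W$ satisfy (a) and (b).

The list $y_0,\dots,y_s,x_0,\dots,x_h$ is dependent on every block. By (b), its span $H_0$ contains a nonzero form $c$ vanishing on $W$. The form $c^\theta$ also vanishes on $W$, and it involves only $y_{m+s}$ and forms of $E'$. By (a), the coefficient of $y_s$ in $c$ is therefore nonzero. We may thus write $c=P(y)-B(x)$ with $P$ monic of degree $s$. By (5), $E$ is independent on $W$.

The space $H=H_0\oplus H_0^\theta$ is spanned by $y_s$, $y_{m+s}$ and forms of $E$. Hence the forms in $H$ that vanish on $W$ are exactly those in $Kc+Kc^\theta$.

Take an equation $\alpha\beta^\theta=\gamma\varepsilon^\theta$ of $\mathcal Z$. Regard $\alpha,\beta,\gamma,\varepsilon$ as $K$-linear functionals on $H_0$, with the coefficient of $y_s$ playing the role of the constant $1$. Define
$$H'=\big\{a+b^\theta:\ a,b\in H_0,\ \ \alpha(a)+\varepsilon(b)^\theta=0,\ \ \gamma(a)+\beta(b)^\theta=0\big\}.$$
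This is a $K$-subspace of $H$ that does not depend on $W$. A basis of $H'$ is dependent on $W$ exactly when $H'$ meets $Kc+Kc^\theta$ nontrivially, that is, when
$$\det\begin{pmatrix}\alpha(c)&\varepsilon(c)^\theta\\ \gamma(c)&\beta(c)^\theta\end{pmatrix}=0.$$
The same equivalence holds for every block, with its own form $c$, and there the determinant vanishes by the definition of $\mathcal D$. By (b), it vanishes for $W$ too.

Thus $(P,z(B))\in\mathcal Z$, and in particular $P$ is admissible. Since $E$ is independent on $W\le W(P,B)$, Lemma 4 shows that $(P,B)$ is good. So $W=W(P,B)$, and $W\in\mathcal D$ by (a). This proves Theorem C for even $n$.

For $n=2\kappa-1$, construct $\mathcal D$ with strength $t+1$ and index $\lambda$, and keep the blocks inside a fixed hyperplane. This is the residual design of [KL]. Each $t$-subspace of the hyperplane lies in $\lambda[2\kappa-t]/[\kappa-t]-\lambda q^\kappa>0$ of these blocks. The strong embedding restricts to the hyperplane, and the bound on $|\mathcal D|$ shows that the residual design is not complete. ∎

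## 5. Proof of Theorem D

We apply a random homomorphism to the embedding of [BN]. Choose independent uniform elements $g_B\in\mathbb Z_u^m$, one for each block, and put $f(x)=\sum_{B\not\ni x}g_B$.

For a $k$-set $S$, let $a_B=|S\cap B|-\lambda$. Then $\sum_{x\in S}f(x)=-\sum_Ba_Bg_B$, which is zero when $S$ is a block. From $\sum_B|S\cap B|=k^2$, $\sum_B|S\cap B|^2=k^2+\lambda k(k-1)$ and $k^2-\lambda v=u$, we get
$$\sum_Ba_B=u,\qquad\sum_Ba_B^2=u^2.$$

Let $\tau$ be the order of $a=(a_B)$ in $\mathbb Z_u^v$. Then $S$ is zero-sum with probability $\tau^{-m}$, and $\tau a/u$ is an integer vector of squared norm $\tau^2$. If $\tau=1$, some $a_B$ equals $u$, so $S$ is a block. The incidence matrix is nonsingular, so $a$ determines $S$. Hence the number $N_\tau$ of $k$-sets of order $\tau$ satisfies
$$N_\tau\le\min\Big\{\tbinom vk,\ (2v+1)^{\tau^2}\Big\}.$$

Define $\tau_0>0$ and $m_0$ by $(2v+1)^{\tau_0^2}=\binom vk=\tau_0^{m_0}$. The standard bounds $v\le u^2+u+1$ and $u\le\min(k,v-k)$ give $\binom vk\ge2^u$ and $\tau_0\ge u^{1/2-o(1)}$. Also $m_0\to\infty$.

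We have $N_\tau\le\tau^{m_0}$ for every $\tau\ge2$. For $\tau\ge\tau_0$ this follows from the first bound on $N_\tau$. For $\tau\le\tau_0$ it follows from the second, because $\tau^2/\log\tau$ is increasing for $\tau\ge2$.

Take $m=\lceil m_0\rceil+2$. Two given points have the same image with probability $u^{-m}$. So for large $u$, the map $f$ fails to be a strong embedding with probability at most
$$\sum_{\tau\ge2}\tau^{-2}+v^2u^{-m}<1.$$
Finally, $m\le(2+o(1))\log\binom vk/\log u$. The two special cases follow from $\binom vk\le 2^v$ and, for planes, from $\log\binom vk\le(1+o(1))u\log u$. ∎
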